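\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A Short Proof of the TransPCA Convergence Rates for Large-dimensional Factor Analysis with Weak Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\citet{he2025} gave convergence rates for TransPCA, which estimates the weak loadings and factors of a target panel from a weighted average of the principal component projections of several panels. The usual route to such rates treats the individual panels, the population average, the sample average and the rotation matrix as separate problems. This article proves their main theorem from one elementary matrix inequality, which is derived in a few lines and used twice: first for the panels, then for their average. No eigenvalue or eigenvector of the population average is studied, no preliminary consistency result is needed, and no perturbation theorem is quoted. The proof also removes the scaling condition between the dimension and the target sample size. A short supplement to it improves the first term of the rate.

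\section{Introduction}

Approximate factor models describe a large panel through a few latent factors, and principal component analysis (PCA) is the standard way to estimate them \citep{bai2002,stock2002,bai2003}. A factor is weak when the squared length of its loading vector grows like $N^{\alpha}$ with $\alpha<1$, where $N$ is the number of series. PCA then converges more slowly \citep{bai2023,choi2024}. One remedy is to borrow information from related panels \citep{duan2024}. The TransPCA method of \citet{he2025} does so by averaging estimated projection matrices. Their Theorem 3.1, which bounds the errors of the resulting weak loadings and factors, is the subject of this article.

\subsection{Closely Related Work}

The first relevant line of work concerns a single panel. The classical analysis expands the sample eigenvalue equation, finds the limits of the leading eigenvalues, and shows that a data-dependent rotation matrix is invertible in the limit. \citet{bai2020,bai2023} shortened it by working with norms of whole error matrices, and we adopt that practice.

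The second line concerns averages of projections. \citet{fan2019} used them for distributed PCA. \citet{li2024} proposed the sample-size weighted average for transfer between studies with shared and private subspaces. Perturbation expansions for estimators of this type appear in \citet{zheng2022} and \citet{yang2025}, and \citet{ma2026} compare averaging with a penalized alternative.

The third line is matrix perturbation theory. Our tool, Lemma \ref{lem}, is not new. Part (a) is a low-rank case of the residual form of the $\sin\Theta$ theorem of \citet{davis1970}, combined with Weyl's inequality. Like the bounds of \citet{yu2015} and \citet{luo2021}, it needs no gap in the sample spectrum. Part (b) is the standard alignment of two orthonormal bases; see, for example, \citet{cai2018}, whose one-sided bounds also motivate Proposition \ref{prop}.

The arXiv text of \citet{he2025} from which we work states the theorem without its proof, and we know of no other written proof. Our point of comparison is therefore the argument that the literature above supplies. It has four parts:
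\begin{enumerate}
\item[(i)] obtain a rate for each panel;
\item[(ii)] establish an eigengap for the population average of the projections, and compare its leading eigenspace with the weak loading space, from which it generally differs;
\item[(iii)] pass from the population average to the sample average by a perturbation theorem;
\item[(iv)] show that the rotation matrix is invertible and control its inverse.
\end{enumerate}
\textbf{\textit{How much of this is necessary?}} We show that (ii) and (iii) reduce to a single application of the inequality that gives (i), and that (iv) reduces to an identity.

\subsection{Contributions}

Firstly, we give a short and self-contained proof of both bounds in the theorem. The idea is to compare the sample average directly with the projection onto the weak loading space, and to count all the private subspaces as noise. This noise does not vanish. However, its norm is at most $1-\kappa$ for a constant $\kappa>0$, and it almost annihilates the weak loading space. The subspace error $\theta\le1$ therefore obeys
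\[
\theta\le(1-\kappa+\eta)\,\theta+2\eta ,
\]
where $\eta$ is the average of the panel errors and dissimilarities. This gives $\theta\le3\eta/\kappa$ whether or not $\eta$ is small.

Secondly, the proof needs fewer assumptions. In particular, the condition $N^{1-\alpha_s}/\sqrt{T_0}\to0$ is dropped, where $\alpha_s$ is the smallest factor strength and $T_0$ is the target sample size. Thirdly, a few more lines divide the first term of the rate by $N^{(1-\alpha_s)/2}$.

\subsection{Organization and Notational Remarks}

Section \ref{sec:model} recalls the model and the estimator. Section \ref{sec:theory} states the assumptions and results, and Section \ref{sec:conc} concludes. The Appendix contains all proofs. The main theorem uses only Sections \ref{app:lem} and \ref{app:thm}.

We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. The error matrices in our results have a fixed number of columns, so the bounds hold in either norm. The column space of $A$ is $\cM(A)$, and $P_A$ is the orthogonal projection onto it. For symmetric $A$, $\lambda_j(A)$ is the $j$-th largest eigenvalue and $A^{+}$ is the Moore--Penrose inverse. The relation $A\preceq B$ means that $B-A$ is positive semidefinite. Leading eigenvectors are taken orthonormal, with ties broken arbitrarily.

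\section{Model setup and Methodology}\label{sec:model}

The model and the estimator in this section are those of \citet{he2025}.

\subsection{Model setup}

Index the target panel by $0$ and the informative auxiliary panels by $k\in\cA$, and put $\cA_0=\{0\}\cup\cA$. Panel $k$ is the $T_k\times N$ matrix
\[
X^{(k)}=F^{(k)}\Lambda^{(k)\top}+E^{(k)} .
\]
Here $F^{(k)}$ is $T_k\times r_k$ with rows $f_t^{(k)\top}$, the loading matrix $\Lambda^{(k)}$ is $N\times r_k$ and nonrandom, and $E^{(k)}$ has rows $\epsilon_t^{(k)\top}$ and entries $\epsilon_{ti}^{(k)}$. Set $T=\sum_{k\in\cA_0}T_k$ and $w_k=T_k/T$.

The target has $r_0-s$ strong factors and $s$ weak ones. Omitting the superscript on these blocks, we write $\Lambda^{(0)}=(\Lambda_s,\Lambda_w)$ and $F^{(0)}=(F_s,F_w)$. Each auxiliary loading matrix consists of $s$ transferable columns $\Lambda^{(k)}_{\mathcal T}$ and the remaining columns $\Lambda^{(k)}_{\mathcal T^c}$. We denote the full, shared and private projections by
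\[
P_k=P_{\Lambda^{(k)}},\qquad (S_0,B_0)=(P_{\Lambda_w},P_{\Lambda_s}),\qquad
(S_k,B_k)=\big(P_{\Lambda^{(k)}_{\mathcal T}},P_{\Lambda^{(k)}_{\mathcal T^c}}\big)\quad(k\in\cA).
\]

\subsection{Oracle Transfer Principal Component Analysis Procedure}

Let $\hat P_k$ project onto the span of the $r_k$ leading eigenvectors of $X^{(k)\top}X^{(k)}$. Let the columns of $\hat Q$ be the $s$ leading eigenvectors of
\[
\hat P^w=\sum_{k\in\cA_0}w_k\hat P_k .
\]
As in the original theorem, the diagonal matrix $D_w$ of weak factor strengths is given. The estimators are
\[
\hat\Lambda_w=\hat QD_w^{1/2},\qquad \hat F_w=X^{(0)}\hat\Lambda_wD_w^{-1}=X^{(0)}\hat QD_w^{-1/2}.
\]

\section{Theoretical Results}\label{sec:theory}

We list only those conditions of \citet{he2025} that the proof uses. Throughout, $M$ is a constant. Limits and stochastic orders are understood to hold for the maximum over $k$. This is automatic for a fixed number of panels, and it allows $\cA$ to grow.

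\begin{assumption}[Factors]\label{a1}
For $k\in\cA_0$, $\|T_k^{-1}F^{(k)\top}F^{(k)}-\Sigma_F^{(k)}\|=o_p(1)$, where the eigenvalues of $\Sigma_F^{(k)}$ lie in $[1/M,M]$.
\end{assumption}

\begin{assumption}[Factor loadings]\label{a2}
(1) $D^{-1/2}\Lambda^{(0)\top}\Lambda^{(0)}D^{-1/2}\to I$ for a diagonal matrix $D=\mathrm{diag}(D_s,D_w)$ with $(D_s)_{ii}\asymp N$, $(D_w)_{ii}\asymp N^{\alpha_i}$ and $0<\alpha_s\le\dots\le\alpha_1<1$. (2) $N^{-1}\Lambda^{(k)\top}\Lambda^{(k)}\to I$ for $k\in\cA$.
\end{assumption}

\begin{assumption}[Idiosyncratic errors]\label{a3}
For $k\in\cA_0$, $\|E^{(k)}\|^2=O_p(N\vee T_k)$.
\end{assumption}

\begin{assumption}[Weak correlations]\label{a4}
(1) $\EE\|D^{-1/2}\Lambda^{(0)\top}\epsilon_t^{(0)}\|^2\le M$ for all $t$. (2) $\EE\|T_k^{-1/2}\sum_tf_t^{(k)}\epsilon_{ti}^{(k)}\|^2\le M$ for all $i$ and all $k\in\cA_0$.
\end{assumption}

\begin{assumption}[Similarity and identifiability]\label{a5}
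For $k\in\cA_0$, $P_k=S_k+B_k$ and $\|S_k-S_0\|_F\le\varepsilon$. Moreover, $\|\sum_{k\in\cA_0}w_kB_k\|\le1-\kappa$ for a constant $\kappa>0$.
\end{assumption}

In \citet{he2025}, the splitting $P_k=S_k+B_k$ appears in Assumption 5 for $k\in\cA$. For $k=0$ it appears in equation (2.4), to which that assumption refers. The splitting forces
\begin{equation}\label{eq:orth}
B_kS_k=0,
\end{equation}
because a unit vector $x\in\cM(S_k)$ satisfies $1\ge x^\top P_kx=1+\|B_kx\|^2$.

We do not use their Assumption 6, which relates $N$ to the sample sizes. Nor do we use their conditions on fourth moments of the factors, distinct eigenvalues of $\Sigma_F^{(k)}$ and bounded loading entries, or the analogue of Assumption \ref{a4}(1) for the auxiliary panels. Define
\begin{equation}\label{eq:rho}
\rho=\frac{\sqrt{T_0}\,N}{TN^{\alpha_s}}+\frac{T_0}{TN^{\alpha_s}}
+\sum_{k\in\cA}\Big(\frac{\sqrt{T_k}}{T}+\frac{T_k}{TN}\Big)+\frac1T\sum_{k\in\cA}T_k\varepsilon .
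\end{equation}

\begin{theorem}[Theorem 3.1 of \citealp{he2025}, without the scaling condition]\label{thm}
Let Assumptions \ref{a1}--\ref{a5} hold, with $s$ and the $r_k$ fixed and given. There is an invertible $s\times s$ matrix $H_w$ such that, as $N\to\infty$ and $\min_{k\in\cA_0}T_k\to\infty$,
\begin{align}
\frac1{\sqrt N}\big\|\hat\Lambda_w-\Lambda_wH_w\big\|&=\frac{\sqrt{N^{\alpha_1}}}{\sqrt N}\,O_p(\rho),\label{eq:load}\\
\frac1{\sqrt{T_0}}\big\|\hat F_w-F_w(H_w^{-1})^\top\big\|&=\frac{\sqrt N}{\sqrt{N^{\alpha_s}}}\,O_p(\rho)+O_p\Big(\frac1{\sqrt{N^{\alpha_s}}}\Big).\label{eq:fac}
\end{align}
\end{theorem}

Theorem \ref{thm} does not require $\varepsilon$ or $\rho$ to tend to zero, nor PCA on the target panel to be consistent.

\begin{remark}\label{rem:H}
The original statement leaves $H_w$ unspecified. Ours makes $\Lambda_wH_wD_w^{-1/2}$ an orthonormal basis of $\cM(\Lambda_w)$, so it is invertible for every realization of the data. When $\rho\to0$, the same bounds hold for any $H$ with $\|(\hat\Lambda_w-\Lambda_wH)D_w^{-1/2}\|=O_p(\rho)$. This includes the regression coefficient $H=(\Lambda_w^\top\Lambda_w)^{-1}\Lambda_w^\top\hat\Lambda_w$.
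\end{remark}

\begin{remark}\label{rem:orth}
The target splitting $P_0=S_0+B_0$ is not needed for \eqref{eq:load}, but it cannot be omitted from \eqref{eq:fac}. Without it, the right side of \eqref{eq:fac} acquires the term $O_p(N^{(1-\alpha_s)/2}\|B_0S_0\|)$. Section \ref{app:rem} gives an example in which this term dominates for every choice of $H_w$.
\end{remark}

The first term of $\rho$ loses a factor when the target has factors of different strengths. The next result recovers it.

\begin{proposition}\label{prop}
Theorem \ref{thm} remains true when the first term of \eqref{eq:rho} is replaced by $\sqrt{T_0N^{1-\alpha_s}}/T$.
\end{proposition}

For a target with only weak factors, \citet{he2025} have a separate proposition whose first term is $\sqrt{T_0N^{1+\alpha_1}}/(TN^{\alpha_s})$. Since $\alpha_1\ge\alpha_s$, Proposition \ref{prop} implies that bound, and it allows strong factors as well.

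\section{Conclusions}\label{sec:conc}

Both stages of the TransPCA estimator of the weak loadings extract the leading eigenvectors of a low-rank matrix plus a perturbation. In the first stage the bound comes from the size of the perturbation. In the second the perturbation can be large, and the bound comes from its small action on the signal space. One inequality covers both cases and yields the main theorem of \citet{he2025} under fewer assumptions. The second stage is deterministic and sees each panel only through $\|\hat P_k-P_k\|$, so it applies unchanged to other estimators of the individual loading spaces.

\appendix
\section{Proofs}

\subsection{A matrix inequality}\label{app:lem}

\begin{lemma}\label{lem}
Let $Y$ and $G$ be $N\times N$ positive semidefinite matrices, and put $Z=Y-G$. Suppose that $G$ has rank $r$, $1\le r<N$, and smallest nonzero eigenvalue $\sigma$. Let the columns of $\hat V$ be the $r$ leading eigenvectors of $Y$. Put $\hat P=\hat V\hat V^\top$, $P=P_G$ and $\theta=\|(I-\hat P)P\|\le1$. Then:
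\begin{enumerate}
\item[(a)] $\sigma\theta\le\|Z\|\,\theta+\|ZP\|$;
\item[(b)] some orthonormal basis $V$ of $\cM(G)$ satisfies $\|\hat V-V\|\le\sqrt2\,\theta$, and hence $\|\hat P-P\|\le3\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The span of the $r+1$ leading eigenvectors of $Y$ contains a unit vector $x$ with $Gx=0$. Hence
\[
\|(I-\hat P)Y\|=\lambda_{r+1}(Y)\le x^\top Yx=x^\top Zx\le\|Z\| .
\]
Since $G=(Y-Z)P$ and $\hat P$ commutes with $Y$,
\[
(I-\hat P)G=(I-\hat P)Y\cdot(I-\hat P)P-(I-\hat P)ZP .
\]
The right side has norm at most $\|Z\|\theta+\|ZP\|$. The left side has norm at least $\sigma\theta$, because $P=GG^{+}$ and $\|G^+\|=1/\sigma$.

(b) By the polar decomposition, we may rotate any orthonormal basis $V$ of $\cM(G)$ so that $R=V^\top\hat V$ is symmetric with $0\preceq R\preceq I$. Then
\[
(\hat V-V)^\top(\hat V-V)=2(I-R)\preceq2(I-R^2)=2V^\top(I-\hat P)V\preceq2\theta^2I .
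\]
The last claim follows from $\hat P-P=(\hat V-V)\hat V^\top+V(\hat V-V)^\top$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{app:thm}

Define
\[
\eta=\sum_{k\in\cA_0}w_k\|\hat P_k-P_k\|+\sum_{k\in\cA}w_k\varepsilon .
\]

\noindent\textbf{The First Step: the panels.} We show that $\eta=O_p(\rho)$. Put $d_0=N^{\alpha_s}$ and $d_k=N$ for $k\in\cA$, and omit the superscript $(k)$. With probability tending to one, every $F$ and $\Lambda$ has full column rank. On that event, apply Lemma \ref{lem} to $Y=X^\top X$ and $G=\Lambda F^\top F\Lambda^\top$, for which
\[
Z=\Lambda F^\top E+E^\top F\Lambda^\top+E^\top E,\qquad
\sigma\ge\lambda_{r_k}(F^\top F)\,\lambda_{r_k}(\Lambda^\top\Lambda).
\]
Assumptions \ref{a1} and \ref{a2} give $1/\sigma=O_p(1/(T_kd_k))$ and $\|\Lambda\|=O(\sqrt N)$. Part (a) of the lemma gives $\sigma\theta\le2\|Z\|$. By part (b) and Assumption \ref{a3},
\[
w_k\|\hat P_k-P_k\|\le\frac{6w_k\|Z\|}{\sigma}\le O_p(1)\,\frac{\sqrt N\,\|E^\top F\|+N+T_k}{Td_k},
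\]
with one factor $O_p(1)$ for all $k$. Assumption \ref{a4}(2) gives $\EE\|E^\top F\|\le\sqrt{MNT_k}$. Summing over $k$ and using Markov's inequality, we get
\begin{equation}\label{eq:eta}
\eta=O_p\Big(\sum_{k\in\cA_0}\frac{N\sqrt{T_k}+T_k}{Td_k}\Big)+\sum_{k\in\cA}w_k\varepsilon=O_p(\rho).
\end{equation}

\noindent\textbf{The Second Step: their average.} Apply Lemma \ref{lem} to $Y=\hat P^w$ and $G=S_0$, so that $\sigma=1$ and $\hat V=\hat Q$. Now $Z=\Delta+B$, where
\[
\Delta=\sum_{k\in\cA_0}w_k\big\{(\hat P_k-P_k)+(S_k-S_0)\big\},\qquad B=\sum_{k\in\cA_0}w_kB_k .
\]
Assumption \ref{a5} gives $\|\Delta\|\le\eta$ and $\|B\|\le1-\kappa$. By \eqref{eq:orth}, $BS_0=\sum_{k\in\cA}w_kB_k(S_0-S_k)$, so $\|BS_0\|\le\eta$. Part (a) of the lemma and $\theta\le1$ yield
\[
\theta\le(1-\kappa+\eta)\,\theta+2\eta\le(1-\kappa)\,\theta+3\eta .
\]
Thus $\theta\le3\eta/\kappa$. By part (b) and \eqref{eq:eta}, $\cM(\Lambda_w)$ has an orthonormal basis $Q$ with
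\begin{equation}\label{eq:Q}
\|\hat Q-Q\|\le3\sqrt2\,\eta/\kappa=O_p(\rho).
\end{equation}

\noindent\textbf{The Third Step: loadings and factors.} Define $H_w$ by $\Lambda_wH_w=QD_w^{1/2}$. Then $H_w^\top\Lambda_w^\top QD_w^{-1/2}=I$, so $H_w$ is invertible and $(H_w^{-1})^\top=\Lambda_w^\top QD_w^{-1/2}$. By \eqref{eq:orth}, $\Lambda_s^\top Q=0$, so $X^{(0)}Q=F_w\Lambda_w^\top Q+E^{(0)}Q$. This gives the two identities
\begin{equation}\label{eq:id}
\hat\Lambda_w-\Lambda_wH_w=(\hat Q-Q)D_w^{1/2},\qquad
\hat F_w-F_w(H_w^{-1})^\top=\big\{X^{(0)}(\hat Q-Q)+E^{(0)}Q\big\}D_w^{-1/2}.
\end{equation}
The first identity, \eqref{eq:Q} and $\|D_w^{1/2}\|=O(N^{\alpha_1/2})$ prove \eqref{eq:load}.

For the second, Assumptions \ref{a1}--\ref{a3} give $\|X^{(0)}\|=O_p(\sqrt{NT_0})$ and $\|D_w^{-1/2}\|=O(N^{-\alpha_s/2})$. Put $L=\Lambda_wD_w^{-1/2}$. Then $L^\top L\to I$ by Assumption \ref{a2}(1), and $\EE\|E^{(0)}L\|_F^2\le MT_0$ by Assumption \ref{a4}(1). Since $Q=L(L^\top L)^{-1}L^\top Q$, it follows that $\|E^{(0)}Q\|=O_p(\sqrt{T_0})$. Inserting these bounds and \eqref{eq:Q} into \eqref{eq:id} proves \eqref{eq:fac}. \qed

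\subsection{Proof of Proposition \ref{prop}}

Only the term $k=0$ of the First Step changes. Keep the notation of that step and put $C=F\Lambda^\top$. The vector $x$ in the proof of Lemma \ref{lem}(a) satisfies $Cx=0$, so
\[
\|X(I-\hat P_0)\|^2=\lambda_{r_0+1}(X^\top X)\le\|Xx\|^2\le\|E\|^2 .
\]
Multiply the identity $G=X^\top X-X^\top E-E^\top C$ by $I-\hat P_0$ on the left and by $G^+$ on the right. As $CG^+=F(F^\top F)^{-1}(\Lambda^\top\Lambda)^{-1}\Lambda^\top$, we obtain
\[
\theta\le\frac{2\|E\|^2}{\sigma}+\frac{\|E^\top F\|}{\lambda_{r_0}(F^\top F)\,\lambda_{r_0}(\Lambda^\top\Lambda)^{1/2}}
=O_p\big(a^2+N^{-\alpha_s}+a\big),\qquad a=\sqrt{N^{1-\alpha_s}/T_0}.
\]
The term $a^2$ can be dropped: either $a\le1$ and $a^2\le a$, or $a>1\ge\theta$. Lemma \ref{lem}(b) now gives $w_0\|\hat P_0-P_0\|=O_p(w_0a+w_0N^{-\alpha_s})$, and $w_0a=\sqrt{T_0N^{1-\alpha_s}}/T$. The Second and Third Steps are unchanged. \qed

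\subsection{Details for Remarks \ref{rem:H} and \ref{rem:orth}}\label{app:rem}

For Remark \ref{rem:H}, the loading bound is immediate. Write $\Lambda_wHD_w^{-1/2}=QJ$. By \eqref{eq:Q}, $\|J-I\|=O_p(\rho)=o_p(1)$. With probability tending to one, therefore, $(H^{-1})^\top=\Lambda_w^\top Q(J^{-1})^\top D_w^{-1/2}$. Replacing $H_w$ by $H$ changes the left side of \eqref{eq:fac} by $O_p(N^{(\alpha_1-\alpha_s)/2}\rho)$, which is within the bound. The regression coefficient qualifies because $\|(I-S_0)\hat Q\|\le\|\hat Q-Q\|$.

For Remark \ref{rem:orth}, let $\Omega=P_0-S_0-B_0$. By Assumption \ref{a2}(1), the three projections differ by $o(1)$ in norm from $\Lambda^{(0)}D^{-1}\Lambda^{(0)\top}$, $\Lambda_wD_w^{-1}\Lambda_w^\top$ and $\Lambda_sD_s^{-1}\Lambda_s^\top$, respectively. Hence $\|\Omega\|\to0$. In the Second Step we now have $Z=\Delta+B+w_0\Omega$. The bound $\|ZS_0\|\le2\eta$ survives, since $(B_0+\Omega)S_0=0$. Thus $(\kappa-\|\Omega\|)\theta\le3\eta$, and \eqref{eq:load} follows as before. The second identity in \eqref{eq:id} gains the term $F_s\Lambda_s^\top QD_w^{-1/2}$, which gives the stated addition to \eqref{eq:fac}.

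For the example, let $u$ and $v$ be orthonormal vectors with entries $\pm N^{-1/2}$, and let $\omega=1/\log N$. Take $s=r_1=1$, $r_0=2$, $\cA=\{1\}$, $T_0=T_1=N^2$, $\varepsilon=1/N$ and
\[
\Lambda_w=N^{1/4}u,\qquad\Lambda_s=\sqrt N\,(v+\omega u),\qquad\Lambda^{(1)}=\sqrt N\,u,\qquad D=\mathrm{diag}(N,N^{1/2}).
\]
Let the errors be zero, and let the factors be independent centered Gaussian white noises with distinct variances. Every assumption of the original theorem other than the target splitting holds, with $\kappa=1/2$. Here $\hat P^w=uu^\top+\frac12vv^\top$, so $\hat F_w=\pm(F_w+\omega N^{1/4}F_s)$. For every $H_w$, the left side of \eqref{eq:fac} is at least of order $N^{1/4}/\log N$ in probability, whereas the right side is $O_p(N^{-1/4})$.

\end{document}
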